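\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm M}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\sfn}{\mathsf n}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfc}{\mathsf c}
\newcommand{\calg}{\mathcal G}
\newcommand{\calp}{\mathcal P}
\newcommand{\calj}{\mathcal J}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
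\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Klingen--Eisenstein series on $G_2$]{On the Fourier coefficients of Klingen--Eisenstein series on $G_2$ and the Hilbert--Eisenstein series of cubic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fourier coefficients of a modular form on the split group $G_2$ are indexed by totally real cubic rings. An elliptic cusp form $\Phi$ of weight $3\ell$ gives an Eisenstein series of weight $\ell$ on $G_2$, the analogue of a Klingen--Eisenstein series.

We compute the coefficients of this series in level one, for every even $\ell\geq 6$ and every cubic ring of positive discriminant. Up to two critical $L$-values of $\Phi$, the coefficient at $A$ is the Petersson product of $\Phi$ with the diagonal restriction of a Hilbert--Eisenstein series attached to $A$. It follows that these diagonal restrictions are themselves the Fourier coefficients of a modular form on $G_2$ with values in the space of elliptic modular forms.
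\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 2002, W.~T.~Gan, B.~Gross and G.~Savin \cite{GGS} attached Fourier coefficients $a(F,A)$ to a modular form $F$ on the split exceptional group $G_2$. The index $A$ runs over the totally real cubic rings, and the definition rests on a multiplicity one theorem of N.~Wallach \cite{W}. A.~Pollack later made the Fourier expansion explicit (\cite{P1}, \cite{P2}), and proved that the cusp forms of even weight at least $6$ have a basis with cyclotomic Fourier coefficients \cite{P3}.

The basic non-cuspidal forms are Eisenstein series for the Heisenberg parabolic subgroup, whose Levi factor is $\GL_2$. In level one and even weight $\ell$ we consider two kinds.
\begin{enumerate}
\item The degenerate series $E_0$ is induced from a character. For a maximal ring $A$, its coefficient is identified in \cite[Section 9]{GGS} with $\zeta_A(1-\ell)$, assuming that a local formula of D.~Jiang and S.~Rallis \cite{JR} extends to all primes. That local formula is studied further in \cite{X} and \cite{HRS}. The corresponding series on $\mathrm U(2,n)$ is treated in \cite{KS}.
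\item The series $E_\Phi$ is induced from an elliptic cusp form $\Phi$ of weight $3\ell$. We call it a Klingen--Eisenstein series. For Siegel modular forms of degree two, the coefficients of Klingen's series were found by S.~Mizumoto \cite{M} and S.~B\"ocherer \cite{Bo}.
\end{enumerate}
In case (1), unfolding the coefficient gives an Euler product. In case (2) it gives an infinite sum of integrals of $\Phi$, and we know of no evaluation of this sum in the literature.

\begin{problem}\label{problem}
What is the Fourier coefficient of $E_\Phi$ at a totally real cubic ring $A$?
\end{problem}

The answer involves an elliptic modular form $\calg_A$ of weight $3\ell$ and level one. When $A$ is the ring of integers of a cubic field with different $\mathfrak d$, it is the diagonal restriction of Hecke's Eisenstein series,
\begin{equation}\label{hecke}
\calg_A(\tau)=\frac{\zeta_A(1-\ell)}{8}+\sum_{\nu\in\mathfrak d^{-1},\ \nu\gg0}\sigma_{\ell-1}(\nu\mathfrak d)\,e^{2\pi i\,\Tr(\nu)\tau},
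\end{equation}
which C.~L.~Siegel \cite{S} used to compute $\zeta_A(1-\ell)$. For a general ring, see Definition \ref{def:G}. We solve Problem \ref{problem} as follows.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $\ell\geq6$ be even. There is a constant $\kappa_\ell\neq0$ such that
\[
a(E_\Phi,A)=\kappa_\ell\,\frac{\langle\calg_A,\Phi\rangle}{L(\Phi,2\ell)\,L(\Phi,3\ell-1)}
\]
for every normalized cuspidal Hecke eigenform $\Phi$ of weight $3\ell$ for $\SL_2(\ZZ)$ and every totally real cubic ring $A$. Here $\langle-,-\rangle$ is the Petersson product and $E_\Phi$ is given in Definition \ref{def:E}.
\end{theorem}

The ring $A$ need not be maximal, Gorenstein, or a domain. Together with case (1), the theorem gives a modularity statement.

\begin{corollary}[Corollary \ref{modularity}]
Let $\ell\geq6$ be even. For each linear form $\lambda$ on the space of elliptic modular forms of weight $3\ell$ and level one, the numbers $\lambda(\calg_A)$ are the Fourier coefficients of a modular form of weight $\ell$ on $G_2$.
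\end{corollary}

For instance, for each $r\geq 1$ there is a modular form on $G_2$ whose coefficient at the ring of integers of any totally real cubic field is Siegel's finite sum $\sum_{\Tr(\nu)=r}\sigma_{\ell-1}(\nu\mathfrak d)$.

The model for these results is the quadratic case. There, D.~Zagier's sums of negative powers of binary quadratic forms \cite{Z1} are the coefficients of a form of half-integral weight, by a theorem of W.~Kohnen and Zagier \cite{KZ}. We construct a kernel function on $G_2\times\SL_2$ whose Fourier coefficients are sums of negative powers of binary cubic forms. Two facts make this work. At the real place, the kernel satisfies a first order differential equation which determines its Fourier transform. At the finite places, the exponential sums which occur are converted into counts of $A$-modules by the Fourier transform on $2\times3$ matrices. This step treats all primes alike, including $2$ and $3$.

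Section \ref{sec2} fixes coordinates on $G_2$ and recalls the theory of Fourier coefficients. In Section \ref{sec3} we define $\calg_A$ and parametrize its terms. Section \ref{sec4} contains the two local computations and the proof of Theorem \ref{intro1}.

\begin{remark}
As in \cite{GGS}, we only consider coefficients of nonzero discriminant. They are defined up to a common scalar, and we do not evaluate $\kappa_\ell$. The condition $\ell\geq6$ is needed for absolute convergence. In weight $4$, the theta series of \cite[Section 10]{GGS} count embeddings of cubic rings into exceptional Jordan algebras, and N.~Elkies and Gross \cite{EG} relate such embeddings to Hilbert modular forms.
\end{remark}

\section{Notation and definitions}\label{sec2}

\subsection{Notation}
\begin{itemize}
\item We fix an even integer $\ell\geq6$ and put $k=3\ell$ and $\psi(x)=e^{2\pi ix}$.

\item A quadruple $f=(a,b,c,d)$ stands for the cubic form $f(w)=aw_1^3+bw_1^2w_2+cw_1w_2^2+dw_2^3$ in a column vector $w$. Its discriminant is $D(f)$. For $\delta\in\GL_2$ we put $(f\cdot\delta)(w)=f(\delta w)/\det\delta$, so that $D(f\cdot\delta)=(\det\delta)^2D(f)$.

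\item For $v=(v_0,\dots,v_3)$ we put $f\cdot v=av_0+bv_1+cv_2+dv_3$. We write $w^3=(w_1^3,w_1^2w_2,w_1w_2^2,w_2^3)$.

\item An integral $f$ defines the cubic ring $A_f=\ZZ+\ZZ\omega+\ZZ\theta$ with
\begin{equation}\label{table}
\omega\theta=-ad,\qquad\omega^2=-ac+b\omega-a\theta,\qquad\theta^2=-bd+d\omega-c\theta .
\end{equation}
Every cubic ring arises in this way. Replacing $f$ by $f\cdot\delta$ with $\delta\in\GL_2(\ZZ)$ replaces the basis $(\omega,\theta)$ of $A_f/\ZZ$ by $(\omega,\theta)\delta$ (cf.\ \cite[Section 4]{GGS}). We write $D(A_f)=D(f)$, and call $A_f$ \emph{totally real} if $D(f)>0$.

\item If $A=A_f$ and $j\geq1$ divides $f$, then $A_j=A_{f/j}$. Thus $A=\ZZ+jA_j$.

\item $\Omega$ is the set of $w\in\CC^2$ with $\RR$-linearly independent entries. It has two components, and $\Omega^+$ is the one on which $\im(w_1/w_2)>0$.

\item $\mathcal M_k$ is the space of modular forms of weight $k$ for $\SL_2(\ZZ)$. We view $\Phi\in\mathcal M_k$ as the $\GL_2(\ZZ)$-invariant function on $\Omega$ which is homogeneous of degree $-k$ and takes the value $\Phi(\tau)$ at $(\tau,1)$. Then $(T_r\Phi)(w)=r^{k-1}\sum_\gamma\Phi(\gamma w)$, where $\gamma$ runs over the integral matrices of determinant $r$ modulo $\SL_2(\ZZ)$ on the left. If $T_r\Phi=a_r\Phi$ for all $r$, then $L(\Phi,s)=\sum a_rr^{-s}$.
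\end{itemize}

\subsection{The group $G_2$}
Let $G$ be the automorphism group scheme over $\ZZ$ of Zorn's algebra of vector matrices, with product
\[
\begin{pmatrix}\alpha&\mathbf u\\ \mathbf v&\beta\end{pmatrix}
\begin{pmatrix}\alpha'&\mathbf u'\\ \mathbf v'&\beta'\end{pmatrix}=
\begin{pmatrix}\alpha\alpha'+\mathbf u\cdot\mathbf v'&\alpha\mathbf u'+\beta'\mathbf u-\mathbf v\times\mathbf v'\\
\alpha'\mathbf v+\beta\mathbf v'+\mathbf u\times\mathbf u'&\beta\beta'+\mathbf v\cdot\mathbf u'\end{pmatrix}.
\]
We refer to \cite[Section 2]{P2} for the standard structure theory. On the trace zero part $V$ we use the coordinates
\[
(x_1,x_2;p,q,r;y_1,y_2)=\begin{pmatrix}q&(x_1,y_2,p)\\-(y_1,x_2,r)&-q\end{pmatrix}.
\]
The norm form is $x_1y_1+x_2y_2+pr-q^2$.

\begin{definition}
A \emph{frame} is a pair of linearly independent vectors $X_1,X_2\in V$ all of whose products $X_iX_j$ vanish. We write it as a $2\times7$ matrix $X$, and denote by $h(X)$ the matrix formed by its first two columns.
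\end{definition}

The group $G(\RR)$ acts transitively on real frames. This action commutes with the action $X\mapsto\gamma X$ of $\GL_2(\RR)$ by row operations. Multiplying out, one finds that the frames with $h(X)=\diag(1,n)$ are exactly
\begin{equation}\label{Xi}
\Xi_n(u,z)=\begin{pmatrix}
1&0&u_0&u_1&u_2&u_1^2-u_0u_2&z\\
0&n&nu_1&nu_2&u_3&nu_1u_2-u_0u_3-nz&nu_2^2-u_1u_3
\end{pmatrix},\qquad (n,u_3)\neq(0,0).
\end{equation}
We put $X^0=\Xi_1(0,0)$.

The Heisenberg parabolic subgroup $P=MN$ is the stabilizer of the $(y_1,y_2)$-plane, and $M$ also stabilizes the $(x_1,x_2)$-plane. The group $N$ preserves $h(X)$ and is simply transitive on the frames with $h(X)=1$. Define $\sfn(v,z)\in N$ by $\sfn(v,z)X^0=\Xi_1(v,z)$. It lies in $N(\ZZ)$ exactly when $v$ and $z$ are integral. It fixes the $(y_1,y_2)$-plane pointwise, and since it preserves the norm,
\begin{equation}\label{Nact}
\sfn(v,z)(0,0;p,q,r;0,0)=(0,0;p,q,r;\,-pv_2+2qv_1-rv_0,\,-pv_3+2qv_2-rv_1).
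\end{equation}
Hence, with $v^{(n)}=(v_0,v_1,v_2,nv_3)$,
\begin{equation}\label{Nact2}
\sfn(v,z')\,\Xi_n(u,z)=\Xi_n\bigl(u+v^{(n)},\ z+z'-u_0v_3+2u_1v_2-u_2v_1\bigr).
\end{equation}
We define $\sfm:\GL_2\cong M$ by $h(\sfm(\delta)^{-1}X)=h(X)\delta$. If $\sfm(\delta)^{-1}\sfn(v,z)\sfm(\delta)=\sfn(v',z')$, then
\begin{equation}\label{Mact}
\sfm(\delta)^{-1}\Xi_1(v,z)=\delta\,\Xi_1(v',z'),\qquad f\cdot v=(f\cdot\delta)\cdot v',\qquad dv\,dz=|\det\delta|^3\,dv'dz'.
\end{equation}

Let $K$ be the centralizer in $G(\RR)$ of the automorphism
\[
\sfc:(x_1,x_2;p,q,r;y_1,y_2)\mapsto(y_1,y_2;r,-q,p;x_1,x_2).
\]
It is a maximal compact subgroup, and we write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the Cartan decomposition. We realize Hamilton's quaternions inside $\Mat_2(\CC)$ by
\[
\mathbf i=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathbf j=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
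\mathbf k=\begin{pmatrix}i&0\\0&-i\end{pmatrix},
\]
and write $\bar\eta$ for the adjugate of a matrix $\eta$. The components of a vector of $V$ in the two eigenspaces of $\sfc$ are given by
\[
\sigma=-(x_1+y_1)\mathbf i-(x_2+y_2)\mathbf j-(p+r)\mathbf k,\qquad
\eta=2q+(x_1-y_1)\mathbf i+(y_2-x_2)\mathbf j+(p-r)\mathbf k .
\]
These are Cayley--Dickson coordinates. The norm is $(\det\sigma-\det\eta)/4$, and $K=(\SU(2)\times\SU(2))/\{\pm1\}$ acts by
\[
(k_1,k_2):(\sigma,\eta)\mapsto(k_2\sigma k_2^{-1},\,k_1\eta k_2^{-1}).
\]
The first factor is the long root $\SU(2)$, and we let $K$ act on $\Sym^{2j}\CC^2$ through it. We identify $\Sym^2\CC^2$ with the trace zero matrices by sending the square of a column vector $\mathbf a$ to the matrix $\mathbf a\,(a_2,-a_1)$. Then
\[
C=\eta\sigma\bar\eta:V(\CC)\longrightarrow\Sym^2\CC^2
\]
is a $K$-equivariant cubic map.

We give $V(\RR)$ the $K$-invariant Euclidean form $(\det\sigma+\det\eta)/2$. For a real frame $X$, let $\|X\|^2$ be the trace and $|X|^2$ the determinant of its Gram matrix. The frame $X^0$ is orthonormal, and $K$ is transitive on orthonormal frames.

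\subsection{Modular forms and their coefficients}
Put $\mathbb V=\Sym^{2\ell}\CC^2$. Let $F:G(\RR)\to\mathbb V$ be smooth, with $F(gk_0)=k_0^{-1}F(g)$ for $k_0\in K$. Its right derivative at a point lies in $\mathbb V\otimes\mathfrak p^*$. Under the long root $\SU(2)$, this space is a sum of copies of $\Sym^{2\ell+1}\CC^2$ and of $\Sym^{2\ell-1}\CC^2$.

\begin{definition}[\cite{P1}]
$F$ is \emph{quaternionic} if its derivative everywhere lies in the $\Sym^{2\ell+1}\CC^2$-isotypic part. A \emph{modular form of weight $\ell$} is a left $G(\ZZ)$-invariant quaternionic function of moderate growth.
\end{definition}

This differential condition is overdetermined elliptic, so it is preserved by locally uniformly convergent sums and integrals.

\begin{theorem}[\cite{P1}; see also \cite{P2}, Theorem 3.4 and Section 4, and \cite{W}]\label{whittaker}
Let $f$ be a real binary cubic form with $D(f)\neq0$. Consider the quaternionic functions of moderate growth with $F(\sfn(v,z)g)=\psi(f\cdot v)F(g)$. If $D(f)<0$, they all vanish. If $D(f)>0$, they are the multiples of an explicit function $W_f$. The vector $W_f(1)$ is nonzero and continuous in $f$, and, as $\ell$ is even,
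\begin{equation}\label{Wcov}
W_f(\sfm(\delta)g)=|\det\delta|^{\ell+1}W_{f\cdot\delta}(g)\qquad(\delta\in\GL_2(\RR)).
\end{equation}
\end{theorem}

Let $F$ be quaternionic, of moderate growth and left $N(\ZZ)$-invariant. For integral $f$ with $D(f)>0$, we define $a(F,f)$ by
\[
\int_{[0,1]^5}F(\sfn(v,z)g)\,\psi(-f\cdot v)\,dv\,dz=a(F,f)\,W_f(g).
\]
For a modular form this number depends only on $A=A_f$, and it is the Fourier coefficient $a(F,A)$.

\begin{definition}\label{def:E}
For a real frame $X$, let $\rho$ be the point of the upper half plane for which $X_1+\rho X_2$ is isotropic for the complexified Euclidean form. Let $\mu(X)\in\Sym^2\CC^2$ be the trace zero part of $\eta(X_1)\overline{\eta(X_2)}$. For a cusp form $\Phi\in\mathcal M_k$, put
\[
\phi_\Phi(X)=\frac{\Phi(\rho)\,C(X_1+\rho X_2)^\ell}{|X|^{2\ell+1}},\qquad
\phi_0(X)=\frac{\mu(X)^\ell}{|X|^{2\ell+1}} .
\]
The Klingen--Eisenstein series and the degenerate Eisenstein series are
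\[
E_\Phi(g)=\sum_X\phi_\Phi(g^{-1}X),\qquad E_0(g)=\sum_X\phi_0(g^{-1}X).
\]
The first sum is over the integral frames which span a saturated sublattice, modulo $\SL_2(\ZZ)$. The second is over all integral frames, modulo $\GL_2(\ZZ)$.
\end{definition}

The terms are $O(|X|^{-\ell/2-1})$ and $O(|X|^{-\ell-1})$ respectively. The modulus character of $P$ is $|\det|^3$. By Godement's criterion, the sum of $|X|^{-s}$ over the integral frames modulo $\SL_2(\ZZ)$ therefore converges for $s>3$. So both series converge absolutely. We will see in Section \ref{sec4} that they are modular forms.

\section{The Hilbert--Eisenstein series of a cubic ring}\label{sec3}

Let $A=A_f$ be totally real. An \emph{$A$-lattice} is an $A$-module $\mathfrak a$ which is free over $\ZZ$ and satisfies $\mathfrak a_\QQ\cong A_\QQ$. Its norm form $N_{\mathfrak a}(\mu)=\det(\mu,\omega\mu,\theta\mu)$ is defined up to sign. Put $\zeta_A(s)=\sum_{\mathfrak a}[\mathfrak a:A]^{-s}$, where $\mathfrak a$ runs over the $A$-lattices in $A_\QQ$ containing $A$. By duality, this is the zeta function of Z.~Yun \cite{Y}.

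\begin{definition}\label{def:G}
For $w\in\Omega$, put
\[
\mathcal E_A(w)=\sum_{(\mathfrak a;\mu_1,\mu_2)}N_{\mathfrak a}(w_1\mu_1+w_2\mu_2)^{-\ell},\qquad
\calg_A=\Bigl(\frac{(\ell-1)!}{(2\pi i)^\ell}\Bigr)^3\sum_{j\mid f}j^{2\ell-1}D(A_j)^{\ell-1/2}\,\mathcal E_{A_j}.
\]
The first sum is over the isomorphism classes of triples in which $\mathfrak a$ is an $A$-lattice and $\mu_1,\mu_2\in\mathfrak a$ generate $\mathfrak a_\QQ$ over $A_\QQ$.
\end{definition}

There are finitely many classes of $A$-lattices. Each contributes the diagonal restriction of an absolutely convergent Eisenstein series of parallel weight $\ell$ for $A_\QQ$. Thus $\mathcal E_A\in\mathcal M_k$.

Suppose that $A_\QQ$ is a field. The terms with $\mu_1=0$ sum to $\zeta_A(\ell)$. In the others we may take $\mu_1=1$ and apply Lipschitz's formula to the sum over $\mu_2$. With $A^\vee$ the dual of $A$ for the trace form, and $\mathfrak b=\mathfrak a^\vee$, we get
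\begin{equation}\label{qexp}
\Bigl(\frac{(\ell-1)!}{(2\pi i)^\ell}\Bigr)^3D(A)^{\ell-1/2}\bigl(\mathcal E_A(\tau)-\zeta_A(\ell)\bigr)
=\sum_{\nu\in A^\vee,\ \nu\gg0}\ \sum_{A\nu\subset\mathfrak b\subset A^\vee}[\mathfrak b:A\nu]^{\ell-1}\,\psi(\Tr(\nu)\tau).
\end{equation}
For maximal $A$ this gives (\ref{hecke}).

For any $A$, let $\calp_A$ be the part of $\mathcal E_A$ in which $\mu_1,\mu_2$ belong to a $\ZZ$-basis of $\mathfrak a$. Every linearly independent pair is obtained from such a pair by an integral matrix of positive determinant, uniquely up to $\SL_2(\ZZ)$. Treating the dependent pairs separately, we find
\begin{equation}\label{decomp}
\mathcal E_A=\zeta_A(\ell)\,\mathsf E_k+\sum_{r\geq1}r^{1-k}\,T_r\calp_A ,
\end{equation}
where $\mathsf E_k\in\mathcal M_k$ is the Eisenstein series with constant term $1$.

We now parametrize the terms of $\calp_A$. A \emph{pointed lattice} is an $A$-lattice $I$ with a $\ZZ$-basis $\iota,\alpha,\beta$, where $\alpha$ and $\beta$ are given only modulo $\ZZ\iota$. Its \emph{type} is the matrix $h\in\Mat_2(\ZZ)$ of the map $A/\ZZ\to I/\ZZ\iota$, $\xi\mapsto\xi\iota$, in the bases $(\omega,\theta)$ and $(\alpha,\beta)$. Let $\mu_w\in I^\vee\otimes\CC$ take the values $0,-w_2,w_1$ on $\iota,\alpha,\beta$. For $h\neq0$, put
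\[
p(f,h,w)=\sum_{I\text{ of type }h}N_{I^\vee}(\mu_w)^{-\ell},
\]
the sum being over isomorphism classes.

The annihilator of $\iota$ generates $I^\vee_\QQ$ exactly when $\QQ\iota$ is not a submodule, that is, when $h\neq0$. Each term of $\calp_A$ comes from two pointed lattices, which differ in the sign of $\iota$. This gives the first formula below, and changing the two bases gives the second:
\begin{equation}\label{Psum}
2\calp_A(w)=\sum_{h\neq0}p(f,h,w),\qquad
p(f\cdot\delta,\gamma h\delta,\gamma w)=p(f,h,w)\quad(\gamma,\delta\in\GL_2(\ZZ)).
\end{equation}
It remains to treat $h=\diag(m,mn)$ with $m\geq1$ and $n\geq0$.

For $Y\in\Mat_{2,3}(\ZZ)$, let $\chi_m(Y)$ be $1$ if all $2\times2$ minors of $Y$ are divisible by $m$, and $0$ otherwise. Fix $n$. We say that $f'=(a,b,c,d')\in\ZZ^4$ \emph{lies over} $f=(a,b,c,d)$ if $nd'=d$. If $n=d=0$, there are infinitely many such $f'$. Put
\begin{gather*}
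Y_{f'}(x,y)=\begin{pmatrix}a&b+x&y\\-x&c-ny&d'\end{pmatrix},\qquad
B(m;f')=\sum_{x,y\bmod m}\chi_m(Y_{f'}(x,y)),\\
F_{f'}(w)=an^2w_1^3+bnw_1^2w_2+cw_1w_2^2+d'w_2^3 .
\end{gather*}
The next lemma is in the spirit of the parametrizations in \cite{Bh}.

\begin{lemma}\label{modules}
There is a bijection between the classes of pointed lattices of type $\diag(m,mn)$ and the triples $(f',x\bmod m,y\bmod m)$ such that $f'$ lies over $f$ and $\chi_m(Y_{f'}(x,y))=1$. Moreover
\[
p(f,\diag(m,mn),w)=m^{-\ell}\sum_{f'\text{ over }f}B(m;f')\,F_{f'}(w)^{-\ell}.
\]
\end{lemma}

\begin{proof}
Let $m\Delta_{ij}$ be the minor of $Y_{f'}(x,y)$ on the columns $i,j$. We claim that the pointed lattices in question are given by
\begin{equation}\label{action}
\begin{aligned}
\omega\iota&=-x\iota+m\alpha,&\theta\iota&=-ny\iota+mn\beta,\\
\omega\alpha&=-\Delta_{12}\iota+(b+x)\alpha-an\beta,\qquad&\theta\alpha&=-n\Delta_{13}\iota+nx\beta,\\
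\omega\beta&=-\Delta_{13}\iota+y\alpha,&\theta\beta&=-\Delta_{23}\iota+d'\alpha+(ny-c)\beta,
\end{aligned}
\end{equation}
with $x,y,d',\Delta_{ij}\in\ZZ$.

Let $n\neq0$. We may identify $I_\QQ$ with $A_\QQ$ so that $\iota=1$. Then $\alpha=(\omega+x)/m$ and $\beta=(\theta+ny)/(mn)$ for some $x,y\in\QQ$, and (\ref{table}) gives (\ref{action}) with $d'=d/n$. The span of $\iota,\alpha,\beta$ is an $A$-module exactly when all the coefficients are integers.

Let $n=0$. Then $\omega\iota=-x\iota+m\alpha$ and $\theta\iota\in\ZZ\iota$. Applying the three relations (\ref{table}) to $\iota$ gives $\theta\iota=0$, $d=0$ and the second line of (\ref{action}). Since $I_\QQ\cong A_\QQ$, the traces of $\omega$ and $\theta$ on $I$ are $b$ and $-c$. Hence the third line holds for some integers $y,d',\Delta_{13},\Delta_{23}$. Apply the first two relations of (\ref{table}) to $\beta$ and compare the coefficients of $\alpha$. This gives $m\Delta_{23}=d'(b+x)-cy$ and $m\Delta_{13}=ad'+xy$, as required.

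Conversely, the operators (\ref{action}) commute and satisfy (\ref{table}) with $d=nd'$ for all $n\neq0$, hence also for $n=0$. Their traces are $b$ and $-c$, so they define the regular representation of the semisimple algebra $A_\QQ$. This proves the claim.

Adding multiples of $\iota$ to $\alpha$ and $\beta$ changes $x$ and $y$ by arbitrary multiples of $m$, and does not change $d'$. This gives the bijection. Finally,
\[
\pm N_{I^\vee}(\mu_w)=\det\begin{pmatrix}
0&-w_2&w_1\\
-mw_2&-(b+x)w_2-anw_1&-yw_2\\
mnw_1&nxw_1&-d'w_2+(ny-c)w_1
\end{pmatrix}=m\,F_{f'}(w).\qedhere
\]
\end{proof}

\section{Computation of the Fourier coefficients}\label{sec4}

\subsection{The kernel function}
Let $X$ be a real frame and $w\in\Omega$. There are two lines of row vectors $t\in\CC^2$ such that $tX$ is isotropic for the complexified Euclidean form. Choose $t\neq0$ on the line where $\im(t_2/t_1)$ has the sign of $\im(w_1/w_2)$. Then $tw\neq0$, and we put
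\[
\phi(X,w)=\frac{C(tX)^\ell}{(tw)^{k}\,|X|^{2\ell+1}}\in\mathbb V .
\]
This function is $K$-equivariant in $X$ and holomorphic in $w$. It satisfies
\begin{equation}\label{cov}
\phi(\gamma X,\gamma w)=|\det\gamma|^{-2\ell-1}\phi(X,w)\qquad(\gamma\in\GL_2(\RR)).
\end{equation}
In particular it is homogeneous of degree $-\ell-2$ in $X$. Write $X$ as $\gamma$ times an orthonormal frame, and note that $\|\gamma^{-1}\|=\|X\|/|X|$. Then (\ref{cov}) gives, locally uniformly in $w$,
\begin{equation}\label{bound}
|\phi(X,w)|\asymp|X|^{\ell-1}\|X\|^{-3\ell}\leq\|X\|^{-\ell-2}.
\end{equation}

From now on, $t=\frac12(1,i)$ and $t'=\frac12(-1,i)$. Let $e_1,e_2$ be the standard basis of $\CC^2$ and let $E_{12},E_{21}$ be matrix units. The pair $(\sigma,\eta)$ takes the value $(E_{21},E_{12})$ at $tX^0$ and the value $(E_{12},E_{21})$ at $t'X^0$.

\begin{lemma}\label{variation}
Let $w\in\Omega^+$, and let $X=X^0+\epsilon\dot X+O(\epsilon^2)$ be a curve of frames. Put $Q=\sigma(t\dot X)$, $R=\eta(t\dot X)$ and $R'=\eta(t'\dot X)$. Then $\phi(X^0,w)=(tw)^{-k}e_1^{2\ell}$, and the derivative of $(tw)^k\phi(X,w)$ at $\epsilon=0$ is
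\[
\Bigl(\ell Q_{21}-R_{12}-(2\ell+1)R'_{21}+kR_{21}\frac{t'w}{tw}\Bigr)e_1^{2\ell}+2\ell R_{22}\,e_1^{2\ell-1}e_2 .
\]
\end{lemma}

\begin{proof}
We work modulo $\epsilon^2$. The norm vanishes on the span of a frame, so the Euclidean form equals $\det\eta$ there. Expanding $\det\eta$ in the basis $tX,t'X$, we find that
\begin{equation}\label{area}
|X|=1+\epsilon(R_{12}+R'_{21}),
\end{equation}
and that $Z=(t-\epsilon R_{21}t')X$ is isotropic. The matrix $\eta(Z)$ is the product of the column $\mathbf a=(1+\epsilon R_{12})e_1+\epsilon R_{22}e_2$ and the row $(\epsilon R_{11},1)$. Therefore $C(Z)=\sigma(Z)_{21}\,\mathbf a^2=(1+\epsilon Q_{21})\,\mathbf a^2$. Substitute these values in the definition of $\phi$.
\end{proof}

\begin{lemma}\label{quaternionic}
For each real frame $X$, the functions $g\mapsto\phi(g^{-1}X,w)$ and $g\mapsto\phi_0(g^{-1}X)$ are quaternionic.
\end{lemma}

\begin{proof}
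By equivariance, it is enough to consider the derivative at $g=1$ with $X=X^0$ and $w\in\Omega^+$. If $L:\mathfrak p\to\CC^2$ is linear and equivariant for the long root $\SU(2)$, then the tensor
\begin{equation}\label{top}
(e_1+se_2)^{2\ell}\otimes\det(e_1+se_2,L)=(e_1+se_2)^{2\ell}\otimes(L_2-sL_1)
\end{equation}
lies in the $\Sym^{2\ell+1}\CC^2$-isotypic part. So do its coefficients as a polynomial in $s$.

Take $\dot X=TX^0$ with $T\in\mathfrak p$. The operator $T$ interchanges the $\sigma$-part and the $\eta$-part of $V$, and the long root $\SU(2)$ fixes the $\sigma$-part. Hence each column of $R$ or $R'$, as a function of $T$, is such a map $L$. Also $T$ is skew for the norm form. Applied to the $\eta$-part of $tX^0$ and the $\sigma$-part of $t'X^0$, this says that $Q_{21}=R'_{21}$.

In Lemma \ref{variation}, the terms containing $Q_{21},R'_{21},R_{21}$ are thus multiples of constant coefficients of (\ref{top}). What remains is $2\ell R_{22}e_1^{2\ell-1}e_2-R_{12}e_1^{2\ell}$. This is the coefficient of $s$ when $L$ is the second column of $R$.

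For $\phi_0$, let $L$ be the second column of $R$ and $L'$ the first column of $R'$. To first order, $\mu(X)$ is a constant multiple of $(e_1+\epsilon L)(e_2+\epsilon L')$. By (\ref{area}), the derivative of $\phi_0$ is a multiple of
\[
\bigl(\ell L_2e_1^{\ell-1}e_2^{\ell+1}-(\ell+1)L_1e_1^\ell e_2^\ell\bigr)+\bigl(\ell L'_1e_1^{\ell+1}e_2^{\ell-1}-(\ell+1)L'_2e_1^\ell e_2^\ell\bigr).
\]
The two brackets are multiples of the coefficient of $s^{\ell+1}$ in (\ref{top}) for $L$, and of the coefficient of $s^\ell$ for $L'$.
\end{proof}

\begin{proposition}\label{kernel}
The series
\[
\Theta(g,w)=\sum_{X\text{ an integral frame}}\phi(g^{-1}X,w)
\]
converges absolutely and is a modular form of weight $\ell$ in $g$. There is a constant $C_k\neq0$ such that
\[
\Theta(g,w)=C_k\sum_\Phi\frac{L(\Phi,2\ell)}{\langle\Phi,\Phi\rangle}\,E_\Phi(g)\,\Phi(w),
\]
where $\Phi$ runs over the normalized cuspidal eigenforms in $\mathcal M_k$. Each $E_\Phi$ is a modular form.
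\end{proposition}

\begin{proof}
Take $w=(\tau,1)$ with $\im\,\tau>0$, and let $\rho$ be as in Definition \ref{def:E}. By (\ref{cov}), the sum of $\phi(\cdot,w)$ over the $\SL_2(\ZZ)$-orbit of a frame $X$ is
\[
\frac{C(X_1+\rho X_2)^\ell}{|X|^{2\ell+1}}\sum_{\gamma\in\SL_2(\ZZ)}\bigl((1,\rho)\gamma w\bigr)^{-k}.
\]
The inner sum is the reproducing kernel for cusp forms. It equals $C_k\sum_\Phi\Phi(\rho)\Phi(\tau)/\langle\Phi,\Phi\rangle$ with $C_k\neq0$ (cf.\ \cite{Z2}). The sum of the absolute values of its terms is $O_\tau((\im\,\rho)^{-k/2})$, since the orbit of $\tau$ is uniformly discrete. So the orbit of $X$ contributes $O(|X|^{-\ell/2-1})$ in absolute value. As $\ell/2+1>3$, the series converges. It is a modular form by (\ref{bound}) and Lemma \ref{quaternionic}.

Summing $\phi_\Phi(\gamma X)$ over the integral $\gamma$ of determinant $r$ modulo $\SL_2(\ZZ)$ gives $r^{-2\ell}\phi_{T_r\Phi}(X)$. Passing from saturated frames to all frames therefore produces the factor $L(\Phi,2\ell)$. This value is given by an absolutely convergent Euler product, so it is nonzero. The last assertion follows from the linear independence of the $\Phi$.
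\end{proof}

\subsection{The archimedean integral}
For functions of $w$, write $\{A,B\}=\partial_{w_1}A\,\partial_{w_2}B-\partial_{w_2}A\,\partial_{w_1}B$. The next lemma says that $\phi$ is annihilated by an invariant differential operator of first order.

\begin{lemma}\label{pde}
For all $g\in G(\RR)$,
\[
\sum_{j=0}^3\Bigl\{w_1^{3-j}w_2^j,\ \frac{\partial}{\partial v_j}\Big|_{v=0}\phi\bigl(g\,\Xi_1(v,0),w\bigr)\Bigr\}=0 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda(w',w)$ be the derivative of $\phi(g\,\Xi_1(v,0),w)$ at $v=0$ in the direction $(w')^3$. It is a cubic form in $w'$. If $\Lambda=\sum_rA_r(w')B_r(w)$, we have to prove that $\sum_r\{A_r,B_r\}=0$.

This statement is unchanged if $g$ is multiplied on the left by an element of $K$. By (\ref{Mact}) and (\ref{cov}), multiplying $g$ on the right by $\sfm(\delta)^{-1}$ turns $\Lambda$ into a constant multiple of $\Lambda(\delta^{-1}w',\delta^{-1}w)$. By the Iwasawa decomposition we may therefore assume that $w\in\Omega^+$ and $g=\sfc\,\sfn(v^*,z^*)\,\sfc$.

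This $g$ fixes $X^0$. By (\ref{Nact}),
\[
g\,\Xi_1(v,0)=(1+H)\,\Xi_1(v,0)+O(|v|^2),
\]
where $H\in\Mat_2(\RR)$ is bilinear in $v$ and $v^*$. If $v=(w')^3$ and $v^*=\lambda^3$ for a row vector $\lambda$, then $H=-(\lambda w')^2\,w'\lambda$. The cubes span $\RR^4$, so two contributions to $\Lambda$ remain to be examined.

The first is the derivative of $\phi(\Xi_1(v,0),w)$. Here the matrices $Q,R,R'$ of Lemma \ref{variation} are diagonal, and
\[
R_{22}=(tw')\bigl(2w_1'w_2'-i(w_1'^2-w_2'^2)\bigr)=-4i\,(tw')^3 .
\]
So this contribution is a constant vector times $(tw')^3(tw)^{-k}$, and $\{(tw)^3,(tw)^{-k}\}=0$.

The second comes from $H$. By (\ref{cov}) it is $e_1^{2\ell}$ times
\[
(2\ell+1)(\lambda w')^3\cdot(tw)^{-k}-k\,(\lambda w')^2(tw')\cdot(\lambda w)(tw)^{-k-1}.
\]
Put $s=tw$ and $l=\lambda w$. Then
\[
(2\ell+1)\{l^3,s^{-k}\}-k\{l^2s,\,ls^{-k-1}\}=\bigl(3k(2\ell+1)-k(2k+3)\bigr)\,l^2s^{-k-1}\{s,l\},
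\]
which vanishes because $k=3\ell$.
\end{proof}

For real $n$ and $f'=(a,b,c,d')\in\RR^4$, put
\[
\widehat\phi_n(f')=\int_{\RR^5}\phi(\Xi_n(u,z),w)\,\psi(f'\cdot u)\,du\,dz .
\]
By (\ref{bound}), the integrand is $O((1+|u|+|z|)^{-\ell-2})$ uniformly in $n$. It extends continuously by zero to $(n,u_3)=(0,0)$.

\begin{proposition}\label{arch}
There is a constant $c_1\neq0$, depending only on $\ell$, with the following property. If $n\in\RR$ and $f=(a,b,c,nd')$ has $D(f)>0$, then
\[
\widehat\phi_n(f')=c_1\,D(f)^{\ell-1/2}\,F_{f'}(w)^{-\ell}\,W_f(1).
\]
\end{proposition}

\begin{proof}
We begin with $n=1$, so that $F_{f'}=f'=f$. Put
\[
\calj_f(g,w)=\int_{\RR^5}\phi(g^{-1}\sfn(v,z)X^0,w)\,\psi(f\cdot v)\,dv\,dz .
\]
Theorem \ref{whittaker} applies to this function of $g$, by Lemma \ref{quaternionic} and (\ref{bound}). So $\calj_f=0$ if $D(f)<0$, and $\calj_f(g,w)=c(f,w)W_f(g)$ if $D(f)>0$.

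Let $Y_j$ be the left invariant vector field on $N(\RR)$ which equals $\partial/\partial v_j$ at the identity. By (\ref{Nact2}), it is $\partial/\partial v_j$ plus a linear form in $v$ times $\partial/\partial z$. Lemma \ref{pde} says that $\sum_jY_j\varphi_j=0$, where
\[
\varphi_j(v,z)=\{w_1^{3-j}w_2^j,\ \phi(\Xi_1(v,z),w)\}.
\]
Each $\varphi_j$ is integrable, by Cauchy's estimate in $w$. Let $\xi$ be a smooth function of compact support which is $1$ near $0$. We multiply the equation by $\xi(\epsilon v,\epsilon^2z)\psi(f\cdot v)$ and integrate by parts. The $Y_j$-derivatives of $\xi(\epsilon v,\epsilon^2z)$ are uniformly $O(\epsilon)$. Letting $\epsilon\to0$, we obtain
\[
\{f(w),\calj_f(1,w)\}=0 .
\]
The function $f(w)^\ell c(f,w)$ is thus homogeneous of degree $0$ and has zero bracket with $f$. Hence it is constant on each component of $\Omega$.

By (\ref{Mact}) and (\ref{cov}), we have $\calj_f(\sfm(\delta)g,w)=|\det\delta|^{2-2\ell}\calj_{f\cdot\delta}(g,\delta^{-1}w)$. With (\ref{Wcov}) this gives
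\[
c(f\cdot\delta,\delta^{-1}w)=|\det\delta|^{3\ell-1}c(f,w).
\]
So $D(f)^{1/2-\ell}f(w)^\ell c(f,w)$ is invariant under $\GL_2(\RR)$. This group is transitive on the forms of positive discriminant. The stabilizer of such a form contains an element of determinant $-1$, which interchanges the components of $\Omega$. The invariant is therefore a constant $c_1$.

Suppose that $c_1=0$. Then the continuous integrable function $v\mapsto\int\phi(\Xi_1(v,z),w)\,dz$ has zero Fourier transform, so it vanishes at $v=0$. But $\Xi_1(0,z)$ has Gram matrix $(1+z^2)\cdot1$, and $(\sigma,\eta)=((1-iz)E_{21},(1+iz)E_{12})$ at $t\,\Xi_1(0,z)$. For $w\in\Omega^+$, the value at $v=0$ is therefore
\[
\phi(X^0,w)\int_\RR\frac{dz}{(1+iz)(1-iz)^{\ell+1}}=2^{-\ell}\pi\,\phi(X^0,w)\neq0 .
\]
Hence $c_1\neq0$.

For $n\neq0$, we have $\Xi_n(v^{(n)},z)=\diag(1,n)\,\Xi_1(v,z)$. So (\ref{cov}) gives
\[
\widehat\phi_n(f')=n^{-2\ell}\calj_f\bigl(1,(w_1,w_2/n)\bigr).
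\]
Since $n^2f(w_1,w_2/n)=F_{f'}(w)$, this is the assertion. The case $n=0$ follows by letting $n\to0$ with $f'$ fixed, using dominated convergence.
\end{proof}

\subsection{An identity for matrices of rank one}
For $Y\in\Mat_{2,3}(\ZZ)$, put
\[
\widehat\chi_m(Y)=\sum_{U\in\Mat_{2,3}(\ZZ/m)}\chi_m(U)\,\psi\Bigl(\frac1m\sum_{i,j}U_{ij}Y_{ij}\Bigr).
\]

\begin{lemma}\label{rankone}
For all $m\geq1$,
\[
\sum_{r\mid m}\frac{\widehat\chi_r(Y)}{r}=m^2\sum_{j\mid m,\ j\mid Y}j\,\chi_{m/j}(Y/j).
\]
\end{lemma}

\begin{proof}
Both sides are multiplicative in $m$, so we may fix a prime $p$. They depend only on $Y$ modulo $m$, so we may assume that $Y$ has rank $2$. Let $\alpha\leq\beta$ be the $p$-adic valuations of its elementary divisors. Put
\[
\mathcal S(Y)=\sum_{i\geq0}p^{-3i}\widehat\chi_{p^i}(Y)x^i,\qquad
\mathcal R(\alpha,\beta)=\sum_{j=0}^{\alpha}p^j\bigl(x^j+x^{j+1}+\dots+x^{\alpha+\beta-j}\bigr).
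\]
The assertion for all powers of $p$ is the identity $\mathcal S(Y)=(1-p^{-2}x)\mathcal R(\alpha,\beta)$.

Let $\rho_i$ be the number of $\lambda\in\mathbb P^1(\ZZ/p^i)$ with $\lambda Y\equiv0\bmod p^i$, and let $\rho_0=1$. Then $\rho_i=p^i+p^{i-1}$ for $1\leq i\leq\alpha$, $\rho_i=p^\alpha$ for $\alpha<i\leq\beta$, and $\rho_i=0$ for $i>\beta$. Thus
\begin{equation}\label{rho}
\sum_i\rho_ix^i=\mathcal R(\alpha,\beta)-x^2\mathcal R(\alpha-1,\beta-1),
\end{equation}
where the last term is zero if $\alpha=0$.

A matrix $U\not\equiv0\bmod p$ with $\chi_{p^i}(U)=1$ is, in a unique way, the product of a fixed representative of a point of $\mathbb P^1(\ZZ/p^i)$ and a primitive vector of $(\ZZ/p^i)^3$. For $i\geq2$, these matrices contribute $p^{3i}\rho_i-p^{3i-2}\rho_{i-1}$ to $\widehat\chi_{p^i}(Y)$. The matrices divisible by $p$ contribute $p^6\widehat\chi_{p^{i-2}}(Y/p)$ if $p\mid Y$, and $0$ otherwise. For $i=1$ the total is $p^3\rho_1-(p+1)+1$. Therefore
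\[
\mathcal S(Y)=(1-p^{-2}x)\sum_i\rho_ix^i+x^2\mathcal S(Y/p),
\]
where the last term is omitted if $\alpha=0$. The identity follows from (\ref{rho}) by induction on $\alpha$.
\end{proof}

Fix an integer $n\geq0$. For $f'\in\ZZ^4$, put
\[
H_n(u)=\begin{pmatrix}u_0&u_1&nu_2\\u_1&u_2&u_3\end{pmatrix},\qquad
S(m;f')=\sum_{u\in(\ZZ/m)^4}\chi_m(H_n(u))\,\psi\Bigl(\frac{f'\cdot u}{m}\Bigr).
\]

\begin{corollary}\label{SB}
For $s>4$,
\[
\zeta(s)\sum_{m\geq1}\frac{S(m;f')}{m^{s+1}}=\sum_{j\mid f'}j^{1-s}\sum_{m\geq1}\frac{B(m;f'/j)}{m^s}.
\]
\end{corollary}

\begin{proof}
Take $Y=Y_{f'}(x,y)$ in Lemma \ref{rankone} and average over $x,y\bmod m$. In $\widehat\chi_r(Y)$ the averaging imposes $U_{12}=U_{21}$ and $U_{13}=nU_{22}$, that is, $U=H_n(u)$. So the average of $\widehat\chi_r(Y)$ is $S(r;f')$. On the right, $j$ divides $Y$ exactly when it divides $f'$, $x$ and $y$. We obtain
\[
\sum_{r\mid m}\frac{S(r;f')}r=\sum_{j\mid m,\ j\mid f'}j\,B(m/j;f'/j).
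\]
Multiply by $m^{-s}$ and sum over $m$.
\end{proof}

\subsection{The coefficient formula}
For $h\in\Mat_2(\ZZ)$, let $\Theta_h$ be the part of $\Theta$ in which $h(X)=h$. It is left $N(\ZZ)$-invariant. For integral $f$ with $D(f)>0$, put $a(f,h,w)=a(\Theta_h(\cdot,w),f)$. By (\ref{cov}), (\ref{Mact}) and (\ref{Wcov}),
\begin{equation}\label{acov}
a(f\cdot\delta,\gamma h\delta,\gamma w)=a(f,h,w)\qquad(\gamma,\delta\in\GL_2(\ZZ)).
\end{equation}

\begin{lemma}\label{unfold}
We have $a(f,0,w)=0$. For $m\geq1$ and $n\geq0$,
\[
a(f,\diag(m,mn),w)=c_1D(f)^{\ell-1/2}\,m^{-\ell-1}\sum_{f'\text{ over }f}S(m;f')\,F_{f'}(w)^{-\ell}.
\]
\end{lemma}

\begin{proof}
Let $h(X)=0$. The $(p,q,r)$-parts of $X_1$ and $X_2$ span a totally isotropic subspace for $pr-q^2$. This subspace has dimension at most $1$ and is unchanged by $N$. We group the frames according to it. After applying an element of $M(\ZZ)$, we may assume that it lies in $\QQ(0,0,1)$. By (\ref{Nact}), these frames are fixed by all $\sfn(v,z)$ with $v_0=v_1=0$. They can contribute only if $c=d=0$, which is impossible since $D(f)\neq0$.

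By (\ref{Xi}), the integral frames with $h(X)=\diag(m,mn)$ are the $m\,\Xi_n(u/m,z/m)$ with $u\in\ZZ^4$, $z\in\ZZ$, $(n,u_3)\neq(0,0)$ and $\chi_m(H_n(u))=1$. Put $\varphi(u)=\int_\RR\phi(\Xi_n(u,z),w)\,dz$. We use (\ref{Nact2}) and integrate first over the center of $N$. The sum over $z$ gives a factor $m$, and homogeneity gives a factor $m^{-\ell-2}$. Hence
\[
a(f,\diag(m,mn),w)\,W_f(1)=m^{-\ell-1}\int_{[0,1]^4}\sum_{u\in\ZZ^4}\chi_m(H_n(u))\,\varphi\bigl(u/m-v^{(n)}\bigr)\,\psi(-f\cdot v)\,dv .
\]

We claim that the integral equals $\sum_{f'\text{ over }f}S(m;f')\widehat\phi_n(f')$. The function $v\mapsto\sum_u\chi_m(H_n(u))\varphi(u/m-v)$ is $\ZZ^4$-periodic, and its $f'$-th Fourier coefficient is $S(m;f')\widehat\phi_n(f')$. This proves the claim for $n\neq0$.

For $n=0$, both sides vanish unless $d=0$. If $d=0$, we unfold the integrals over $v_0,v_1,v_2$ and apply Poisson summation to $u_3$ in each class modulo $m$. This is permissible. Indeed, the function of $u_3$ being summed is continuous and $O((1+|u_3|)^{2-\ell})$ by (\ref{bound}), and its Fourier transform is $O((1+|d'|)^{-\ell})$ by Proposition \ref{arch}.

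The lemma now follows from Proposition \ref{arch}.
\end{proof}

\begin{proposition}\label{coefficient}
For every totally real cubic ring $A=A_f$,
\[
a(\Theta(\cdot,w),A)=\frac{2c_1}{\zeta(\ell)}\sum_{j\mid f}j^{2\ell-1}D(A_j)^{\ell-1/2}\,\calp_{A_j}(w).
\]
\end{proposition}

\begin{proof}
Each $h\neq0$ is uniquely of the form $mh_0$ with $m\geq1$ and $h_0$ primitive. By (\ref{Psum}), it is enough to prove for each primitive $h_0$ that
\[
\zeta(\ell)\sum_{m\geq1}a(f,mh_0,w)=c_1\sum_{j\mid f}j^{2\ell-1}D(f/j)^{\ell-1/2}\sum_{m\geq1}p(f/j,mh_0,w).
\]
By (\ref{Psum}) and (\ref{acov}), we may assume that $h_0=\diag(1,n)$ with $n\geq0$. By Lemma \ref{unfold} and Corollary \ref{SB} with $s=\ell$, the left side is the absolutely convergent sum
\[
c_1D(f)^{\ell-1/2}\sum_{f'\text{ over }f}\ \sum_{j\mid f'}j^{1-\ell}F_{f'}(w)^{-\ell}\sum_{m\geq1}m^{-\ell}B(m;f'/j).
\]
Here $j$ divides $f$, and for fixed $j$ the quadruple $f'/j$ runs over those lying over $f/j$. We have $F_{f'}=jF_{f'/j}$ and $D(f)=j^4D(f/j)$. The total power of $j$ is $j^{1-\ell}j^{-\ell}j^{4\ell-2}=j^{2\ell-1}$. By Lemma \ref{modules}, the sum equals the right side.
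\end{proof}

\begin{theorem}\label{main}
There is a constant $\kappa_\ell\neq0$ such that
\[
L(\Phi,2\ell)\,L(\Phi,3\ell-1)\,a(E_\Phi,A)=\kappa_\ell\,\langle\calg_A,\Phi\rangle
\]
for all normalized cuspidal eigenforms $\Phi\in\mathcal M_{3\ell}$ and all totally real cubic rings $A$.
\end{theorem}

\begin{proof}
By Propositions \ref{kernel} and \ref{coefficient},
\[
\frac{2c_1}{\zeta(\ell)}\sum_{j\mid f}j^{2\ell-1}D(A_j)^{\ell-1/2}\calp_{A_j}
=C_k\sum_\Phi\frac{L(\Phi,2\ell)\,a(E_\Phi,A)}{\langle\Phi,\Phi\rangle}\,\Phi .
\]
We apply $\sum_rr^{1-k}T_r$, which multiplies $\Phi$ by $L(\Phi,k-1)$. By (\ref{decomp}) and Definition \ref{def:G}, we get
\begin{equation}\label{spectral}
\calg_A=g_0(A)\,\mathsf E_k+\kappa_\ell^{-1}\sum_\Phi\frac{L(\Phi,2\ell)L(\Phi,3\ell-1)\,a(E_\Phi,A)}{\langle\Phi,\Phi\rangle}\,\Phi ,
\end{equation}
where
\[
g_0(A)=\Bigl(\frac{(\ell-1)!}{(2\pi i)^\ell}\Bigr)^3\sum_{j\mid f}j^{2\ell-1}D(A_j)^{\ell-1/2}\zeta_{A_j}(\ell),\qquad
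\kappa_\ell=\frac{2c_1}{C_k\,\zeta(\ell)}\Bigl(\frac{(2\pi i)^\ell}{(\ell-1)!}\Bigr)^3 .
\]
Now take the Petersson product with $\Phi$.
\end{proof}

To account for the first term of (\ref{spectral}), we also need the degenerate series. For maximal $A$, the following is the formula discussed in \cite[Section 9]{GGS}.

\begin{lemma}\label{degenerate}
$E_0$ is a modular form, and $a(E_0,A)=\kappa'_\ell\,g_0(A)$ with a constant $\kappa'_\ell\neq0$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{quaternionic}. We have $\phi_0(\gamma X)=|\det\gamma|^{-\ell-1}\phi_0(X)$. As in Proposition \ref{arch}, Theorem \ref{whittaker} and (\ref{Mact}) show that the integral
\[
\int_{\RR^5}\phi_0(\Xi_1(v,z))\,\psi(f\cdot v)\,dv\,dz
\]
is $0$ for $D(f)<0$, and is $c_0D(f)^{\ell-1/2}W_f(1)$ for $D(f)>0$, with a constant $c_0$. This constant is nonzero because $\phi_0(\Xi_1(0,z))=(1+z^2)^{-\ell-1}\phi_0(X^0)$ has nonzero integral.

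Frames with $\det h(X)=0$ do not contribute. For $h(X)=0$ this is seen as in Lemma \ref{unfold}. If $h(X)$ has rank one, then $X$ can be moved by $P(\QQ)$ and $\GL_2(\QQ)$ to $\Xi_0((0,0,0,1),0)$. The elements $\sfn((0,0,v_2,v_3),0)$ change this frame by a unipotent row operation, which does not affect $\phi_0$. So the orbit can contribute only if $f$ has a multiple root.

For $h=\diag(m,mn)$ with $n\geq1$, the unfolding in Lemma \ref{unfold} gives the contribution
\[
c_0D(f)^{\ell-1/2}\,n^{-\ell}m^{-2\ell-1}\sum_{f'\text{ over }f}S(m;f').
\]
We sum over $h$ modulo $\GL_2(\ZZ)$ on the left. As in Proposition \ref{coefficient}, we use Corollary \ref{SB}, now with $s=2\ell$, and Lemma \ref{modules}. The result is
\[
a(E_0,A)=\frac{c_0}{\zeta(2\ell)}\sum_{j\mid f}j^{2\ell-1}D(A_j)^{\ell-1/2}\sum_I[I:A_j]^{-\ell},
\]
where $I$ runs over the $A_j$-lattices in $A_\QQ$ with $I\cap\QQ=\ZZ$. The inner sum is $\zeta_{A_j}(\ell)/\zeta(3\ell)$.
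\end{proof}

\begin{corollary}\label{modularity}
For every linear form $\lambda$ on $\mathcal M_{3\ell}$, there is a linear combination $F_\lambda$ of $E_0$ and the $E_\Phi$ such that $a(F_\lambda,A)=\lambda(\calg_A)$ for all totally real cubic rings $A$.
\end{corollary}

\begin{proof}
Apply $\lambda$ to (\ref{spectral}) and use Lemma \ref{degenerate}.
\end{proof}

\begin{corollary}
Let $\Phi\in\mathcal M_{3\ell}$ be a normalized cuspidal eigenform with coefficient field $\QQ(\Phi)$. As $A$ runs over the orders in totally real cubic fields, the numbers
\[
\frac{L(\Phi,2\ell)\,L(\Phi,3\ell-1)}{\kappa_\ell\,\langle\Phi,\Phi\rangle}\,a(E_\Phi,A)
\]
lie in $\QQ(\Phi)$ and have a common denominator.
\end{corollary}

\begin{proof}
By (\ref{spectral}), this number is the coordinate of $\calg_A$ along $\Phi$ in the basis of eigenforms. That coordinate is a linear form on $\mathcal M_{3\ell}$ defined over $\QQ(\Phi)$. A form of positive weight is determined by its nonconstant Fourier coefficients, so this linear form is a fixed $\QQ(\Phi)$-combination of finitely many of them. For $\calg_A$ they are integers, by (\ref{qexp}).
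\end{proof}

\end{document}
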